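\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\bF{\mathbf{F}}

\title[Shotgun identification by counting rearrangements]
{Shotgun Identification on Groups\\ by Counting Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raymond, Bland, and McGoff proved two general theorems on recovering an i.i.d.\ pattern on a group from its local reads, one giving identifiability and the other non-identifiability. We give short, self-contained proofs of both under the original hypotheses. For non-identifiability, we replace the second moment argument and the analysis of exceptional symmetric patterns by a single expectation, the mean reciprocal of a number of rearrangements that preserve the reads. This also improves the probability bound from polynomial to stretched exponential. For identifiability, we give a condensed form of the known argument by unique overlaps.
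\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

In a shotgun problem, a large labeled object is observed through small overlapping windows, the positions of the windows are forgotten, and one asks whether the object can be recovered. The model case is the assembly of a genome from short fragments. Raymond, Bland, and McGoff \cite{RBM} posed this problem on an arbitrary countable group and proved one theorem in each direction. The purpose of this paper is to prove their theorems more simply.

Let $G$ be a countable group and $\cA$ a finite alphabet. Fix finite nonempty sets $C,K \subset G$, called the \textit{center set} and the \textit{read shape}. The \textit{read} of a \textit{pattern} $w \in \cA^{CK}$ at $c \in C$ is $(w(ck))_{k \in K} \in \cA^K$, and $\cR_{C,K}(w)$ denotes the multi-set of all $|C|$ reads. A translation preserving $C$ only permutes the reads, so it cannot be detected. Accordingly, $w$ is called \textit{identifiable} if every pattern $w'$ with $\cR_{C,K}(w') = \cR_{C,K}(w)$ has the form $w'(h) = w(th)$, $h \in CK$, for some $t \in G$ with $tC = C$. We write $\cI_{C,K}$ for the set of identifiable patterns.

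The symbols of $w$ are drawn independently from a fixed probability vector $p$ on $\cA$ with at least two positive entries, and $\mu_p$ denotes the law of $w$. We consider a sequence of problems $(G_n,C_n,K_n)$, with laws $\mu_p^n$, such that
\begin{equation*} \tag{G1} \label{G1}
    N_n := |C_nK_n| \to \infty.
\end{equation*}
A property holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to one.

\subsection{Statement of main results}

Both theorems are stated in terms of the R\'enyi entropy $H_2(p) = -\ln \sum_{x \in \cA} p_x^2$.

Let $\bF$ be a family of subsets of $K$. The \textit{overlap graph} $\cO(G,C,K,\bF)$ has vertex set $C$, and it joins $c$ to $c'$ when $gF \subset cK \cap c'K$ for some $g \in G$ and $F \in \bF$. The first result is \cite[Theorem 1.1]{RBM}, with a rate.

\begin{thm} \label{thm:pos}
Assume \eqref{G1}. Suppose that there are $\epsilon > 0$ and families $\bF_n$ of subsets of $K_n$ such that
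\begin{itemize}
    \item[(I1)] $\cO(G_n,C_n,K_n,\bF_n)$ is connected for all large $n$;
    \item[(I2)] $\ln |\bF_n| / \ln N_n \to 0$;
    \item[(I3)] $|F| \ge (1+\epsilon)\frac{2}{H_2(p)} \ln N_n$ for all large $n$ and all $F \in \bF_n$.
\end{itemize}
Then $\mu_p^n(\cI_{C_n,K_n}) \ge 1 - N_n^{-\epsilon+o(1)}$. In particular, identifiability holds a.a.s.
\end{thm}

The \textit{shell type} of a site $a \in CK$ is the set $a^{-1}C \cap K^{-1}$. It records, relative to $a$, the centers of the reads that cover $a$. For $B \subset CK$, we write $I_B$ for the set of shell types of sites in $B$. The second result is \cite[Theorem 1.2]{RBM}, with a rate.

\begin{thm} \label{thm:neg}
Assume \eqref{G1}. Suppose that there are $\epsilon > 0$ and sets $B_n \subset C_nK_n$ such that
\begin{itemize}
    \item[(N1)] $\ln |I_{B_n}| / \ln N_n \to 0$;
    \item[(N2)] $\ln |B_n| / \ln N_n \to 1$;
    \item[(N3)] $|K_n^{-1}K_n| \le (1-\epsilon)\frac{2}{H_2(p)} \ln N_n$ for all large $n$.
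\end{itemize}
Then $\mu_p^n(\cI_{C_n,K_n}) \le \exp\bigl(-N_n^{\epsilon-o(1)}\bigr)$. In particular, non-identifiability holds a.a.s.
\end{thm}

The new idea is in the proof of Theorem \ref{thm:neg}. The proof in \cite{RBM} looks for one exchange of two labels that preserves the reads. It needs a variance computation over all shell types to find such an exchange \cite[Section 5.3]{RBM}, and then an analysis of orbits to show that the exchange is unlikely to produce a translate of the original pattern \cite[Section 5.2]{RBM}. The resulting bound is polynomial in $N_n$.

We count rearrangements instead. Permuting labels among well-separated sites with identical surroundings produces $M$ patterns with the same reads, where $M$ is a product of binomial coefficients. At most $|C|$ translations preserve $C$, so
\begin{equation*}
    \mu_p(\cI_{C,K}) \le |C| \, \E[1/M].
\end{equation*}
When the number of sites is made Poisson, this expectation factors, and each factor is bounded using the identity
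\begin{equation*}
    \E\biggl[\binom{U+V}{U}^{-1}\biggr] = (1+y)e^{-y}
\end{equation*}
for independent Poisson variables $U,V$ of mean $y$. No variance is computed, and symmetric patterns need no separate treatment.

\subsection{An example} \label{sect:exintro}

Fix $d \ge 1$ and integers $1 \le r_n \le n$. In the group $\Z^d$, take $K_n = [0,r_n-1]^d$ and $C_n = [0,n-r_n]^d$, so that $N_n = n^d$. Apart from the rate, the following is a case of \cite[Corollary 1.3]{RBM}.

\begin{cor} \label{cor:cubes}
Let $\epsilon > 0$. If $r_n^d \ge (1+\epsilon)\frac{2d}{H_2(p)} \ln n$ for all large $n$, then identifiability holds a.a.s. If $r_n^d \le (1-\epsilon)\frac{d}{2^{d-1}H_2(p)} \ln n$ for all large $n$, then the probability of identifiability is at most $\exp(-n^{d\epsilon-o(1)})$.
\end{cor}

\subsection{Related work}

For random strings, see \cite{DFS,MBT}. Mossel and Ross \cite{MR} introduced the problem on labeled graphs. For lattices they used both of the principles that \cite{RBM} carries over to groups: unique overlaps force identifiability, and the labels of two distant sites with identical surroundings can be exchanged. We use these principles too, as well as the greedy choice of disjoint shells from \cite[Section 5.4]{RBM}. Lemma \ref{lem:repeat} is the estimate of \cite[Section 3.2]{MR} and \cite[Section 4.2]{RBM}. For Theorem \ref{thm:pos} we claim only a shorter execution of the known strategy: we need no description of the orbits of a translation, and we assemble the reads by showing that one function on $C$ is constant.

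For uniform labels and cubic reads in $\Z^d$, Ding and Liu \cite{DL} found the sharp threshold. Their negative result for $d \ge 2$ exchanges labels on many separated sites at once, and it finds these sites by a second moment argument. Narayanan and Yap \cite{NY} and Demidovich, Panichkin, and Zhukovskii \cite{DPZ} refined the threshold, and they proved non-identifiability very briefly by comparing the number of patterns with the number of multi-sets of reads. Gaudio, Guan, and Jin \cite{GGJ} gave an entropy version of this comparison for general $p$. Our argument shares the counting viewpoint of these three papers, but their range of parameters does not contain that of Theorem \ref{thm:neg}, even for cubes (Remark \ref{rmk:shannon}).

Taking a Poisson number of samples is a classical device for birthday problems; see Camarri and Pitman \cite{CP}. The product $\prod_s (1+y_s)e^{-y_s}$ that arises in Lemma \ref{lem:poisson} is familiar from that setting as the probability of seeing no repeated value.

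\subsection{Overview}

Section \ref{sect:background} fixes notation, and Section \ref{sect:prob} proves one probability estimate for each theorem. Theorems \ref{thm:pos} and \ref{thm:neg} are proved in Sections \ref{sect:pos} and \ref{sect:neg}, without using any result from the papers cited above. Section \ref{sect:ex} treats the example, and Section \ref{sect:conc} ends with a question.

\section{Background and notation} \label{sect:background}

We write $e$ for the identity of $G$, and we give the names $0$ and $1$ to two symbols of positive probability. Set
\begin{equation*}
    N = |CK|, \qquad \delta = \min(p_0,p_1), \qquad \rho = \lVert p \rVert_2 = \exp\bigl(-H_2(p)/2\bigr) < 1.
\end{equation*}
If $gF \subset CK$, then $\sigma^g(w)(F)$ denotes the pattern $(w(gf))_{f \in F} \in \cA^F$. In asymptotic arguments we take $n$ large and omit it from the notation.

We use two textbook facts about the Poisson distribution. It is stochastically increasing in its mean. Also, suppose that we draw $T$ i.i.d.\ samples from a law $\nu$ on a finite set, where $T$ is Poisson of mean $\tau$ and independent of the samples. Then the numbers of occurrences of the different values $z$ are independent Poisson variables of means $\tau\nu_z$.

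\section{Repeats and rearrangements in random patterns} \label{sect:prob}

\subsection{Repeated patterns}

The first estimate shows that a large shape is unlikely to carry the same pattern in two places.

\begin{defn}
A pattern $w \in \cA^{CK}$ \textit{repeats on $F$} if $\sigma^g(w)(F) = \sigma^h(w)(F)$ for some $g \ne h$ in $G$ with $gF, hF \subset CK$.
\end{defn}

\begin{lemma} \label{lem:repeat}
If $|F| = m \ge 1$, then $\mu_p(w \text{ repeats on } F) \le N^2\rho^{2m} + Nm^2\rho^m$.
\end{lemma}

\begin{proof}
Fix $g \ne h$ as in the definition, and form a graph on $gF \cup hF$ by joining $gf$ to $hf$ for each $f \in F$. Then $\sigma^g(w)(F) = \sigma^h(w)(F)$ exactly when $w$ is constant on every component. Since $gf \ne hf$, each component has some size $j \ge 2$. Since $p_x \le \rho$ for all $x$, the pattern is constant on it with probability
\begin{equation*}
    \sum_x p_x^j \le \rho^{j-2} \sum_x p_x^2 = \rho^j.
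\end{equation*}
Distinct components are independent, so the pair $(g,h)$ gives a repeat with probability at most $\rho^{|gF \cup hF|}$.

At most $N$ elements $g$ satisfy $gF \subset CK$. Hence there are at most $N^2$ pairs with $gF \cap hF = \varnothing$, each contributing at most $\rho^{2m}$. The other pairs have $h \in gFF^{-1}$, so there are at most $Nm^2$ of them, each contributing at most $\rho^m$.
\end{proof}

\subsection{Rearrangements}

The second estimate concerns a list of labeled items. In the application, an item is a site, and its class $s$ is the pattern surrounding it.

\begin{defn} \label{def:M}
Let $\Sigma$ be a finite set. Given a finite list of elements of $\Sigma \times \cA$, let $u_s$ and $v_s$ be the numbers of entries equal to $(s,0)$ and to $(s,1)$. The \textit{rearrangement number} of the list is
\begin{equation*}
    M = \prod_{s \in \Sigma} \binom{u_s+v_s}{u_s}.
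\end{equation*}
\end{defn}

Thus $M$ counts the ways to rearrange the labels $0$ and $1$ within each class. It is nondecreasing in every $u_s$ and every $v_s$.

\begin{lemma} \label{lem:poisson}
Let $q$ be a probability vector on $\Sigma$, let $Z_1,Z_2,\dots$ be i.i.d.\ with law $q \times p$, and let $M_k$ be the rearrangement number of $(Z_1,\dots,Z_k)$. Then for $k \ge 1$,
\begin{equation*}
    \E[1/M_k] \le 4\exp\bigl(-\delta k \lVert q \rVert_2/4\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $T$ be an independent Poisson variable of mean $k/2$. Markov's inequality gives $\P(T \le k) \ge 1/2$, and $M_T \le M_k$ on this event. Hence $\E[1/M_k] \le 2\,\E[1/M_T]$.

For the list $(Z_1,\dots,Z_T)$, the counts $u_s$ and $v_s$, $s \in \Sigma$, are independent Poisson variables, and the means of $u_s$ and $v_s$ are at least $y_s := \delta k q_s/2$. Lowering both means to $y_s$ can only increase the expectation of $1/M$. For independent Poisson variables $U,V$ of mean $y$, grouping terms by $j = u+v$ gives
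\begin{equation*}
    \E\biggl[\binom{U+V}{U}^{-1}\biggr]
    = e^{-2y} \sum_{u,v \ge 0} \frac{y^{u+v}}{(u+v)!}
    = e^{-2y} \sum_{j \ge 0} \frac{(j+1)y^j}{j!}
    = (1+y)e^{-y}.
\end{equation*}
Therefore $\E[1/M_k] \le 2\prod_s (1+y_s)e^{-y_s}$.

Let $\lambda = (\sum_s y_s^2)^{1/2} = \delta k \lVert q \rVert_2/2$. Every $y_s$ is at most $\lambda$, so
\begin{equation*}
    \sum_s \bigl(y_s - \ln(1+y_s)\bigr) = \sum_s \int_0^{y_s} \frac{t\,dt}{1+t} \ge \frac{\lambda^2}{2(1+\lambda)} \ge \frac{\lambda-1}{2}.
\end{equation*}
Thus $\E[1/M_k] \le 2e^{(1-\lambda)/2} \le 4e^{-\lambda/2}$.
\end{proof}

\section{Identifiability results} \label{sect:pos}

\subsection{A combinatorial criterion for identifiability}

Any reassembly moves each read by a translation. In the absence of repeats, adjacent reads must move together.

\begin{lemma} \label{lem:glue}
If $\cO(G,C,K,\bF)$ is connected and $w$ repeats on no $F \in \bF$, then $w$ is identifiable.
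\end{lemma}

\begin{proof}
Suppose that $\cR_{C,K}(w') = \cR_{C,K}(w)$. Choose a permutation $\phi$ of $C$ with $w'(ck) = w(\phi(c)k)$ for all $c \in C$ and $k \in K$, and put $t_c = \phi(c)c^{-1}$. For $h \in cK$, we then have $t_ch \in CK$ and $w'(h) = w(t_ch)$. If $c$ and $c'$ are adjacent, say $gF \subset cK \cap c'K$ with $F \in \bF$, it follows that
\begin{equation*}
    w(t_cgf) = w'(gf) = w(t_{c'}gf) \quad \text{for all } f \in F.
\end{equation*}
Since $w$ does not repeat on $F$, we get $t_c = t_{c'}$. By connectedness, all $t_c$ equal a single element $t$. Then $tC = \phi(C) = C$, and $w'(h) = w(th)$ for all $h \in CK$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

Let $m = \lceil (1+\epsilon)\frac{2}{H_2(p)} \ln N \rceil$, so that $\rho^m \le N^{-1-\epsilon}$ and $m = O(\ln N)$. By (I3), we may replace each $F \in \bF$ by a subset of size $m$. This neither increases $|\bF|$ nor removes an edge of the overlap graph. By (I1) and Lemmas \ref{lem:glue} and \ref{lem:repeat},
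\begin{equation*}
    1 - \mu_p(\cI_{C,K}) \le |\bF| \bigl(N^{-2\epsilon} + m^2N^{-\epsilon}\bigr).
\end{equation*}
By (I2), the right side is at most $N^{-\epsilon+o(1)}$. \qed

\section{Non-identifiability results} \label{sect:neg}

\subsection{A combinatorial criterion for non-identifiability}

Fix a shell type $\alpha \in I_{CK}$, and set
\begin{equation*}
    \bar S = \alpha K, \qquad S = \bar S \setminus \{e\}.
\end{equation*}
Since $\varnothing \ne \alpha \subset K^{-1}$, we have $e \in \bar S \subset K^{-1}K$. If $a$ has type $\alpha$, then the centers $c \in C$ with $a \in cK$ are exactly the elements of $a\alpha$. Their reads together cover $a\bar S \subset CK$, and $aS$ is called the \textit{shell} around $a$. We record the labels on the shell and at $a$ as
\begin{equation*}
    Z_a(w) = \bigl(\sigma^a(w)(S),\, w(a)\bigr) \in \cA^S \times \cA.
\end{equation*}
(If $S$ is empty, then $\cA^S$ is a single point.)

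\begin{lemma} \label{lem:rearrange}
Let $D$ be a set of sites of type $\alpha$ such that the sets $a\bar S$, $a \in D$, are pairwise disjoint. Let $M(w)$ be the rearrangement number of $(Z_a(w))_{a \in D}$. If $w$ is identifiable, then $M(w) \le |C|$.
\end{lemma}

\begin{proof}
For each $s \in \cA^S$, rearrange arbitrarily the labels of those sites $a \in D$ with $Z_a(w) \in \{(s,0),(s,1)\}$. This gives $M(w)$ distinct patterns, including $w$. Let $w'$ be one of them. No shell $aS$ with $a \in D$ meets $D$, so the labels on these shells are unchanged. Hence there is a permutation $\pi$ of $D$ with $Z_a(w') = Z_{\pi(a)}(w)$, that is,
\begin{equation*}
    w'(ah) = w(\pi(a)h) \quad \text{for all } a \in D \text{ and } h \in \bar S.
\end{equation*}
The reads that cover no site of $D$ are the same in $w$ and $w'$. The remaining reads have centers $ag$ with $(a,g) \in D \times \alpha$, and these centers are distinct because $agK \subset a\bar S$. Since $gK \subset \bar S$, the read of $w'$ at $ag$ equals the read of $w$ at $\pi(a)g$. Thus $\cR_{C,K}(w') = \cR_{C,K}(w)$.

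If $w$ is identifiable, each of these $M(w)$ patterns is therefore a translate of $w$ by some $t$ with $tC = C$. There are at most $|C|$ such elements, since for a fixed $c \in C$ the element $t$ is determined by $tc \in C$.
\end{proof}

\subsection{Bounding the probability of identifiability from above}

We now combine Lemmas \ref{lem:poisson} and \ref{lem:rearrange}.

\begin{lemma} \label{lem:bound}
Let $\ell = |K^{-1}K|$. For every nonempty $B \subset CK$,
\begin{equation*}
    \mu_p(\cI_{C,K}) \le 4|C| \exp\biggl(-\frac{\delta\,|B|\,\rho^{\ell}}{4\,|I_B|\,\ell^2}\biggr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha$ be a most frequent shell type in $B$, and let $B_\alpha$ be the set of sites in $B$ of that type. Take a maximal $D \subset B_\alpha$ for which the sets $a\bar S$, $a \in D$, are pairwise disjoint. Maximality gives $B_\alpha \subset D\bar S\bar S^{-1}$, and so
\begin{equation*}
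    |D| \ge \frac{|B_\alpha|}{\ell^2} \ge \frac{|B|}{|I_B|\,\ell^2}.
\end{equation*}
By disjointness, the variables $Z_a$, $a \in D$, are i.i.d.\ with law $q \times p$, where $q = p^S$ is the product law on $\cA^S$. Moreover, $\lVert q \rVert_2 = \rho^{|S|} \ge \rho^\ell$. Lemmas \ref{lem:rearrange} and \ref{lem:poisson} now give
\begin{equation*}
    \mu_p(\cI_{C,K}) \le \mu_p\bigl(M \le |C|\bigr) \le |C|\,\E[1/M] \le 4|C| \exp\bigl(-\delta |D| \rho^\ell/4\bigr). \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

Conditions (N1) and (N2) give $|B|/|I_B| = N^{1-o(1)}$. Condition (N3) gives $\rho^\ell \ge N^{-1+\epsilon}$ and $\ell = O(\ln N)$. Since $|C| \le N$, Lemma \ref{lem:bound} yields
\begin{equation*}
    \mu_p(\cI_{C,K}) \le 4N \exp\bigl(-N^{\epsilon-o(1)}\bigr),
\end{equation*}
and the factor $4N$ is absorbed into the $o(1)$ term. \qed

\section{An example} \label{sect:ex}

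We return to the cubes of Section \ref{sect:exintro}, using additive notation and writing $r = r_n$.

\begin{proof}[Proof of Corollary \ref{cor:cubes}]
For the first statement, let $\bF$ consist of the single cube $[0,r-2]^d$. Nearest neighbors in $C$ are adjacent in the overlap graph, so (I1) and (I2) hold. Since $r \to \infty$, we have $(r-1)^d \sim r^d$, and (I3) holds with $\epsilon/2$. Theorem \ref{thm:pos} applies.

For the second statement, let $B = [r-1,n-r]^d$. Then $B - K \subset C$, so every site of $B$ has type $-K$. Also $|B| \sim n^d$ and $|K-K| \le 2^dr^d$. Hence (N1)--(N3) hold, and Theorem \ref{thm:neg} applies.
\end{proof}

\begin{rmk} \label{rmk:shannon}
For $d \ge 2$, the entropy argument of \cite{GGJ} gives non-identifiability when $r^d \le (1-\epsilon)d\ln n/H(p)$, where $H$ is Shannon entropy. For $p = (1-\eta,\eta)$ with $\eta \to 0$, we have $H(p) \sim \eta\ln(1/\eta)$ and $H_2(p) \sim 2\eta$. Thus $H(p) > 2^{d-1}H_2(p)$ for small fixed $\eta$, and Corollary \ref{cor:cubes} gives non-identifiability for larger reads. In particular, the Shannon bound, which the introduction of \cite{GGJ} conjectures to be sharp, is not the threshold for such $p$.
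\end{rmk}

\section{Final remarks and future work} \label{sect:conc}

Lemmas \ref{lem:repeat} and \ref{lem:bound} hold for each finite problem, and they involve $p$ only through $\rho$ and $\delta$. They can therefore also be used when $\cA$ and $p$ vary with $n$.

Condition (I2) can be dropped from Theorem \ref{thm:pos} when $|K| = N^{o(1)}$. Indeed, with $m$ as in the proof of that theorem, replace $\bF$ by the family of all sets $K \cap gK$ of size at least $m$. This family has at most $|K|^2$ members, and no edge is lost because $cK \cap c'K = c(K \cap c^{-1}c'K)$. We do not know whether (I2) can be dropped for arbitrary read shapes.

\end{document}
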